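\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thIntro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\AM}{\mathcal{A}_{\mathcal{M}}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mix}{\mathrm{mix}}

\title{\bf A short proof of the adjunction theorem\\ for mixed associator cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cM$ be a finite module category over a finite multitensor category $\cC$. Faitg, Gainutdinov, Schweigert and Willprecht proved that the cohomology governing the deformations of the mixed associator of $\cM$ is $\Ext^\bullet_{\ZC,\cC}(\one,\AM)$, where $\AM$ is the adjoint algebra of $\cM$. We give a short direct proof, under the same hypotheses. We allow a coefficient $V$ from the Drinfeld center in the deformation complex, and show that replacing $V$ by the free central object on $V$ shifts the complex by one degree. The bar complex has this property by construction, so the two complexes are isomorphic by induction on the degree.
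\end{abstract}

\section{Introduction}

An action $\rhd$ of a monoidal category $\cC$ on a category $\cM$ is associative only up to a natural isomorphism
\[ m_{X,Y,M} : X \rhd (Y \rhd M) \longrightarrow (X \otimes Y) \rhd M, \]
the {\em mixed associator}. In the linear setting one can try to deform $m$ while keeping $\cC$, $\cM$ and $\rhd$ fixed. Faitg, Gainutdinov, Schweigert and Willprecht \cite{FGSW} attached to this problem a complex $\mathrm{C}^\bullet_\mix(\cM)$, whose cohomology $\mathrm{H}^\bullet_\mix(\cM)$ contains the first order deformations in degree $2$ and the obstructions in degree $3$. Their main result computes this cohomology inside the Drinfeld center $\ZC$, by means of Shimizu's {\em adjoint algebra} $\AM = \int_{M} \underline{\Hom}(M,M)$ \cite{Shi2}. This note gives a short proof of that result.

Throughout, we keep their hypotheses:
\begin{equation}\label{hyp}
\begin{cases}
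\ \Bbbk \text{ is a field, and } \cC, \cM \text{ are finite } \Bbbk\text{-linear abelian categories,}\\
\ \cC \text{ is rigid monoidal, and } \cM \text{ is a } \cC\text{-module category,}\\
\ \otimes \text{ and } \rhd \text{ are } \Bbbk\text{-bilinear, and } - \rhd M \text{ is right exact for every } M \in \cM.
\end{cases}
\end{equation}
The field is arbitrary, the unit $\one$ need not be simple, and $\cM$ need not be an exact module category.

\begin{thIntro}\label{thmIntro}{\em (\cite[Thm.\,3.10]{FGSW}; Thm.\,\ref{thmMain} below)}
Under the hypotheses \eqref{hyp}, for all $n \geq 0$,
\[ \mathrm{H}^n_\mix(\cM) \cong \Ext^n_{\ZC,\cC}(\one,\AM), \]
where the right-hand side is the relative Ext group for the forgetful functor $\ZC \to \cC$.
\end{thIntro}

For exact $\cM$ the theorem is due to Willprecht \cite{Wil}. The general proof in \cite{FGSW} has three stages. First, $\mathrm{C}^\bullet_\mix(\cM)$ is recognized as the Davydov--Yetter complex of the functor $\cC \to \mathrm{Rex}_\Bbbk(\cM)$, $X \mapsto X \rhd -$. Next, the comparison theorem of Gainutdinov, Haferkamp and Schweigert \cite[Thm.\,3.11]{GHS}, as developed in \cite{FGS} and \cite[Thm.\,3.3]{FGS2}, turns Davydov--Yetter cohomology into relative Ext for an adjunction between two categories of endofunctors of $\cM$. Finally, the adjunction theorem of \cite{FGS2}, which rests on morphisms of resolvent pairs and on an adjoint lifting theorem, carries these groups to $\ZC$. The comparison theorem in the second stage is itself proved through the modules over the central monad and a complex built from the iterates of that monad.

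We use none of these results. Our proof compares the two complexes one degree at a time. For $V \in \ZC$ there is a complex $\mathrm{C}^\bullet(V)$ with cofaces $\partial_i$, and $\mathrm{C}^\bullet(\one) = \mathrm{C}^\bullet_\mix(\cM)$. Let $G(V)$ be the free central object on the underlying object of $V$, with unit $\eta_V : V \to G(V)$. Everything follows from the properties of the single map
\[ S_V = \eta_V^* \, \partial_0 : \ \mathrm{C}^n(G(V)) \longrightarrow \mathrm{C}^{n+1}(V). \]
It is bijective, by the universal property of $G(V)$. Because it is made from a coface, its compatibility with the cofaces is just the cosimplicial identity $\partial_0\partial_i = \partial_{i+1}\partial_0$. Iterating $S$ therefore identifies the bar complex with $\mathrm{C}^\bullet(V)$, with no computation of differentials.

The two complexes are defined in \S\ref{secComplexes} and the proof occupies \S\ref{secShift}--\S\ref{secInduction}. The objects $G(V)$ and $\AM$, which already occur in the statement of the theorem, are well known. For completeness they are constructed in Appendix~\ref{appConstr}.

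\begin{remark}
The discovery that complexes of Davydov--Yetter type are bar complexes belongs to \cite{GHS}, and the statements proved here are known or implicit in \cite{FGSW,FGS2}. Our contribution is the argument by means of $S_V$. It draws on two classical ideas. Dropping the coface $\partial_0$ and renumbering the others is the {\em d\'ecalage} of Illusie \cite{Ill}. Comparing a complex with a comonad complex through its values on free objects goes back to Barr and Beck \cite{BB}.
\end{remark}

\noindent \textbf{Conventions.} We write both $\otimes$ and $\rhd$ as juxtaposition and use the name of an object for its identity morphism, so that $XfM$ means $\id_X \otimes f \rhd \id_M$. Composition in $\cC$ and $\cM$ is always written $\circ$. By the coherence theorem \cite[Rmk.\,7.2.4]{EGNO} we identify all bracketings of $X_1 \cdots X_n M$, and thus omit all associators. An object $V \in \ZC$ is denoted like its underlying object. Its half-braiding $t^V_X : VX \to XV$ satisfies
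\begin{equation}\label{hexagon}
t^V_{\one} = \id_V, \qquad t^V_{XY} = (X t^V_Y) \circ (t^V_X Y).
\end{equation}
Morphisms of $\ZC$ are called {\em central}. For $X \in \cC$ with left dual $X^*$, and for $Y,Y'$ both in $\cC$ or both in $\cM$, {\em transposition} is the bijection
\[ \Hom(X^*Y,Y') \longrightarrow \Hom(Y,XY'), \qquad h \longmapsto (Xh) \circ (\mathrm{coev}_X Y). \]
It turns families which are dinatural in $X$ into families which are natural in $X$, and conversely.

\section{The deformation complex and the bar complex}\label{secComplexes}

This section recalls the definitions of the two sides of Theorem~\ref{thmIntro}.

\subsection{Mixed associator cochains}

For $W \in \cC$ and $n \geq 0$, let $\mathrm{C}^n(W)$ be the space of natural transformations $f$ with components
\[ f_{X_1,\ldots,X_n,M} : W X_1 \cdots X_n M \longrightarrow X_1 \cdots X_n M \qquad (X_i \in \cC,\ M \in \cM). \]
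A morphism $\varphi : W' \to W$ induces $\varphi^* : \mathrm{C}^n(W) \to \mathrm{C}^n(W')$ by precomposition. For $V \in \ZC$, the cofaces $\partial_0,\ldots,\partial_{n+1} : \mathrm{C}^n(V) \to \mathrm{C}^{n+1}(V)$ are
\[ (\partial_i f)_{X_1,\ldots,X_{n+1},M} = \begin{cases}
(X_1 f_{X_2,\ldots,X_{n+1},M}) \circ (t^V_{X_1} X_2 \cdots X_{n+1} M) & \text{if } i = 0,\\
f_{X_1,\ldots,X_iX_{i+1},\ldots,X_{n+1},M} & \text{if } 1 \leq i \leq n,\\
f_{X_1,\ldots,X_n,X_{n+1}M} & \text{if } i = n+1,
\end{cases} \]
and the differential is $\sum_i (-1)^i \partial_i$. This is the complex $\mathrm{C}^\bullet_\mix(\cM; V \rhd -, \mathsf{Id})$ of \cite[\S 2.1.3]{FGSW}. In particular $\mathrm{C}^\bullet(\one) = \mathrm{C}^\bullet_\mix(\cM)$. We need two properties of the cofaces.
\begin{itemize}
\item[(P1)] $\varphi^*$ commutes with $\partial_i$ for $i \geq 1$. If $\varphi$ is central, it also commutes with $\partial_0$.
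\item[(P2)] $\partial_0 \partial_i = \partial_{i+1} \partial_0$ on $\mathrm{C}^n(V)$, for $0 \leq i \leq n+1$.
\end{itemize}
Property (P1) holds because only $\partial_0$ involves the half-braiding. In (P2), the case $i = 0$ is \eqref{hexagon}. For $i \geq 1$ both sides are the same expression, since $\partial_0$ adds a first argument and $\partial_i$ multiplies the $i$-th argument with the next one.

\subsection{The adjoint algebra}\label{secAdj}

Write $A = \AM$. By the adjunction defining the internal Hom, the dinatural families $W \to \underline{\Hom}(M,M)$ are the elements of $\mathrm{C}^0(W)$. So to say that $A$ is the end $\int_M \underline{\Hom}(M,M)$ is to say that there is a natural family $e_M : AM \to M$ such that, for every $W \in \cC$,
\begin{equation}\label{univA}
\Hom_\cC(W,A) \longrightarrow \mathrm{C}^0(W), \qquad g \longmapsto g^*e \qquad \text{is bijective.}
\end{equation}
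The half-braiding of $A$ is characterized by
\begin{equation}\label{cocycleA}
(Xe_M) \circ (t^A_X M) = e_{XM}, \qquad \text{that is,} \qquad \partial_0 e = \partial_1 e.
\end{equation}
See \cite[\S 3]{Shi2}, or Appendix~\ref{appAdj}, where we also check that this is the object of \cite[Def.\,3.7]{FGSW}.

\subsection{Relative Ext groups}\label{secExt}

For $W \in \cC$ consider the coend $T(W) = \int^{X \in \cC} X^*WX$. Denote its universal family by $i_X : X^*WX \to T(W)$, and the transpose of $i_X$ by
\[ u_X : WX \longrightarrow X\,T(W). \]
By Day and Street \cite{DS} (see also \cite{BV}, \cite[\S 3.1]{Shi1}, or Appendix~\ref{appFree}), the forgetful functor $U : \ZC \to \cC$ has a left adjoint $F$ with $UF(W) = T(W)$, and the unit $\eta_W : W \to T(W)$ satisfies
\begin{equation}\label{uFromT}
u_X = t^{F(W)}_X \circ (\eta_W X).
\end{equation}
Put $G = FU$. For $V \in \ZC$, the counit $\varepsilon_V : G(V) \to V$ is central, the unit $\eta_V : V \to G(V)$ is only a morphism in $\cC$, and $\varepsilon_V \circ \eta_V = \id_V$.

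Relative Ext groups are computed by the bar resolution $G^{\bullet+1}(V) \to V$ (\cite[Chap.\,IX]{ML}, \cite[\S 2.1]{FGS2}). Thus $\Ext^\bullet_{\ZC,\cC}(V,A)$ is the cohomology of the complex
\[ \mathrm{B}^n(V) = \Hom_{\ZC}\bigl(G^{n+1}(V),A\bigr), \qquad n \geq 0, \]
with differential $\sum_i (-1)^i\delta_i$, where $\delta_i : \mathrm{B}^n(V) \to \mathrm{B}^{n+1}(V)$ is precomposition with $G^{n+1-i}(\varepsilon_{G^i(V)})$, for $0 \leq i \leq n+1$. The same formulas make sense for $n = -1$. They show that
\begin{equation}\label{barRecursion}
\mathrm{B}^{n+1}(V) = \mathrm{B}^n(G(V)), \qquad \delta_0^V = \varepsilon_V^*, \qquad \delta_{i+1}^V = \delta_i^{G(V)}.
\end{equation}
Here a superscript indicates the coefficient, and for a central $\varphi$ the map $\varphi^*$ on $\mathrm{B}^n$ is precomposition with $G^{n+1}(\varphi)$.

\section{The isomorphism of complexes}

We show that $\mathrm{C}^\bullet$ obeys the recursion \eqref{barRecursion} too. To give the two complexes a common starting point, we extend $\mathrm{C}^\bullet$ to degree $-1$ by
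\[ \mathrm{C}^{-1}(V) = \mathrm{B}^{-1}(V) = \Hom_{\ZC}(V,A), \qquad \partial_0 g = g^*e. \]
Property (P1) for central $\varphi$ clearly persists in degree $-1$. So does (P2): for a central $g$ we have $\partial_0 g^*e = g^*\partial_0 e = g^*\partial_1 e = \partial_1 g^*e$, by (P1) and \eqref{cocycleA}.

\subsection{The shift map}\label{secShift}

For $V \in \ZC$ and $n \geq -1$ define
\[ S_V = \eta_V^*\,\partial_0 : \ \mathrm{C}^n(G(V)) \longrightarrow \mathrm{C}^{n+1}(V). \]
This map is natural in $V \in \ZC$, by (P1) and the naturality of $\eta$. To see that it is bijective we need the universal property of $T(W)$ with parameters in $\cM$.

\begin{lemma}\label{lemCoend}
For $W \in \cC$ and $N,N' \in \cM$, the map
\[ \Hom_\cM\bigl(T(W)N,N'\bigr) \longrightarrow \Nat_X(WXN,\,XN'), \qquad f \longmapsto \bigl( (Xf) \circ (u_XN) \bigr)_{X \in \cC} \]
is a bijection, natural in $N$ and $N'$.
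\end{lemma}
\begin{proof}
The functor $- \rhd N$ is a right exact linear functor between finite categories, so it has a right adjoint \cite[Cor.\,1.9]{DSPS} and therefore preserves coends. Hence $f \mapsto \bigl(f \circ (i_XN)\bigr)_X$ is a bijection onto the dinatural families $X^*WXN \to N'$. Transposing gives the stated bijection. Its naturality is visible from the formula.
\end{proof}

\begin{lemma}\label{lemBij}
The map $S_V$ is bijective for all $n \geq -1$.
\end{lemma}
\begin{proof}
For $n = -1$ we have $S_V(g) = (g \circ \eta_V)^*e$. So $S_V$ is the adjunction bijection $\Hom_{\ZC}(G(V),A) \to \Hom_\cC(V,A)$ followed by \eqref{univA}. For $n \geq 0$, put $N = X_1 \cdots X_nM$. By the definition of $\partial_0$ and \eqref{uFromT},
\[ (S_Vf)_{X,X_1,\ldots,X_n,M} = (Xf_{X_1,\ldots,X_n,M}) \circ (u_XN). \]
For fixed $X_1,\ldots,X_n,M$ this is the bijection of Lemma~\ref{lemCoend}, with $W = V$ and $N' = N$. Since that bijection is natural in $N$ and $N'$, a family $f$ is natural in $X_1,\ldots,X_n,M$ if and only if its image is.
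\end{proof}

\begin{lemma}\label{lemShift}
For all $n \geq -1$ and $0 \leq i \leq n+1$,
\[ S_V\,\varepsilon_V^* = \partial_0 \ \text{ on } \mathrm{C}^n(V), \qquad S_V\,\partial_i = \partial_{i+1}\,S_V \ \text{ on } \mathrm{C}^n(G(V)). \]
\end{lemma}
\begin{proof}
As $\varepsilon_V$ is central, (P1) gives $\eta_V^*\partial_0\varepsilon_V^* = \eta_V^*\varepsilon_V^*\partial_0 = (\varepsilon_V \circ \eta_V)^*\partial_0 = \partial_0$. By (P2), and then by (P1) for the index $i+1 \geq 1$, we get $\eta_V^*\partial_0\partial_i = \eta_V^*\partial_{i+1}\partial_0 = \partial_{i+1}\eta_V^*\partial_0$.
\end{proof}

\subsection{Induction on the degree}\label{secInduction}

\begin{theorem}\label{thmMain}
Under the hypotheses \eqref{hyp}, there is an isomorphism of complexes $\mathrm{B}^\bullet(V) \cong \mathrm{C}^\bullet(V)$, natural in $V \in \ZC$. In particular, taking $V = \one$,
\[ \mathrm{H}^n_\mix(\cM) \cong \Ext^n_{\ZC,\cC}(\one,\AM) \qquad \text{for all } n \geq 0. \]
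\end{theorem}
\begin{proof}
Define $\Theta^n_V : \mathrm{B}^n(V) \to \mathrm{C}^n(V)$, for all $V$ simultaneously, by
\[ \Theta^{-1}_V = \id, \qquad \Theta^{n+1}_V = S_V\,\Theta^n_{G(V)}. \]
These linear maps are natural in $V$, and they are bijective by Lemma~\ref{lemBij}. We prove by induction on $n \geq -1$ that $\Theta^{n+1}_V\delta_i = \partial_i\Theta^n_V$ for all $V$ and all $0 \leq i \leq n+1$.

For $i = 0$, which is the only case when $n=-1$, we use \eqref{barRecursion}, the naturality of $\Theta^n$ and Lemma~\ref{lemShift}:
\[ \Theta^{n+1}_V\,\delta_0^V = S_V\,\Theta^n_{G(V)}\,\varepsilon_V^* = S_V\,\varepsilon_V^*\,\Theta^n_V = \partial_0\,\Theta^n_V. \]
For $i \geq 1$ we use \eqref{barRecursion}, the induction hypothesis for $G(V)$ and Lemma~\ref{lemShift}:
\[ \Theta^{n+1}_V\,\delta_i^V = S_V\,\Theta^n_{G(V)}\,\delta_{i-1}^{G(V)} = S_V\,\partial_{i-1}\,\Theta^{n-1}_{G(V)} = \partial_i\,S_V\,\Theta^{n-1}_{G(V)} = \partial_i\,\Theta^n_V. \]
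So $\Theta_V$ commutes with the differentials. Its part in degrees $\geq 0$ is the required isomorphism.
\end{proof}

\subsection{A second coefficient}

The same argument gives the isomorphism with two coefficients of \cite[Prop.\,3.13]{FGSW}.

\begin{proposition}
For $V,Z \in \ZC$ we have $\mathrm{H}^\bullet_\mix(\cM; V \rhd -, Z \rhd -) \cong \Ext^\bullet_{\ZC,\cC}(V, Z \otimes \AM)$.
\end{proposition}
\begin{proof}
The cochains now have components $VX_1 \cdots X_nM \to X_1 \cdots X_nZM$. The cofaces are as before, except that the last one is followed by $X_1 \cdots X_n t^Z_{X_{n+1}}M$. Properties (P1) and (P2) hold for the same reasons. Replace $A$ by $ZA$ and $e_M$ by $e'_M = Ze_M$. Then \eqref{univA} holds for $e'$, by transposing $Z$. Since $t^{ZA}_X = (t^Z_XA) \circ (Zt^A_X)$, equation \eqref{cocycleA} gives
\[ (\partial_0e')_{X,M} = (t^Z_XM) \circ (Ze_{XM}) = (\partial_1e')_{X,M}. \]
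The proof of Theorem~\ref{thmMain} now applies unchanged, with $N' = X_1 \cdots X_nZM$ in Lemma~\ref{lemBij}.
\end{proof}

\appendix

\section{The left adjoint and the adjoint algebra}\label{appConstr}

We construct here the objects recalled in \S\ref{secAdj} and \S\ref{secExt}. The results are those of \cite{DS} and \cite{Shi2}. We rely on three standard facts.
\begin{itemize}
\item[(a)] A left exact linear functor from $\cC$ or $\cC^{\mathrm{op}}$ to finite-dimensional vector spaces is representable \cite[Cor.\,1.10]{DSPS}.
\item[(b)] If $K,K'$ are linear functors between finite categories and $K$ is right exact, then $\Nat(K,K')$ is finite-dimensional. Indeed, a natural transformation is determined by its component at a projective generator.
\item[(c)] As $\cC$ is rigid, a natural family $t_X : VX \to XV$ satisfying \eqref{hexagon} is automatically invertible (\cite[Lem.\,2.10]{DSPS}, applied to the functor $V \otimes -$).
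\end{itemize}
Recall also that tensoring or acting with an object of $\cC$ is exact, since the duals provide adjoints on both sides.

\subsection{The left adjoint of the forgetful functor}\label{appFree}

The functor $Y \mapsto \Nat_X(WX,XY)$ on $\cC$ is left exact, so it is representable by (a) and (b). By transposition, the representing object is the coend $T(W)$ and the universal element is $u$. The proof of Lemma~\ref{lemCoend} uses nothing else about $T(W)$, so we may apply that lemma to the module category $\cC$. It gives, for each $Y \in \cC$, a unique $t_Y : T(W)Y \to YT(W)$ such that
\[ (Xt_Y) \circ (u_XY) = u_{XY} \qquad \text{for all } X \in \cC. \]
By uniqueness, $t$ is natural and $t_{\one} = \id$. Both $t_{YZ}$ and $(Yt_Z) \circ (t_YZ)$ correspond to the family $(u_{XYZ})_X$, so \eqref{hexagon} holds. By (c), $F(W) = (T(W),t)$ is an object of $\ZC$. Put $\eta_W = u_{\one}$. Taking $X = \one$ above gives \eqref{uFromT}.

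Let $V \in \ZC$ and $g \in \Hom_\cC(W,V)$. There is a unique $h : T(W) \to V$ with
\begin{equation}\label{extension}
(Xh) \circ u_X = t^V_X \circ (gX) \qquad \text{for all } X \in \cC.
\end{equation}
Taking $X = \one$ gives $h \circ \eta_W = g$. The morphism $h$ is central, because in Lemma~\ref{lemCoend} both $t^V_Y \circ (hY)$ and $(Yh) \circ t_Y$ correspond to the family $\bigl(t^V_{XY} \circ (gXY)\bigr)_X$. Conversely, a central $h$ with $h \circ \eta_W = g$ satisfies \eqref{extension}, by \eqref{uFromT}. So $F$ is left adjoint to $U$, with unit $\eta$.

\subsection{The adjoint algebra and its half-braiding}\label{appAdj}

The contravariant functor $W \mapsto \mathrm{C}^0(W)$ is left exact, because every $- \rhd M$ is right exact. By (a) and (b) it is represented by a pair $(A,e)$, which is \eqref{univA}. Applying \eqref{univA} to $X^*W$ and transposing, we find that
\begin{equation}\label{univXA}
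\Hom_\cC(W,XA) \longrightarrow \Nat_M(WM,XM), \qquad h \longmapsto \bigl( (Xe_M) \circ (hM) \bigr)_{M \in \cM}
\end{equation}
is bijective. Taking $W = AX$, there is a unique $t^A_X$ satisfying \eqref{cocycleA}. By uniqueness, $t^A$ is natural and $t^A_{\one} = \id$. Both $t^A_{XY}$ and $(Xt^A_Y) \circ (t^A_XY)$ correspond to the family $(e_{XYM})_M$, so \eqref{hexagon} holds. By (c), $A$ is an object of $\ZC$.

Finally, let $V \in \ZC$ and $g \in \Hom_\cC(V,A)$. Under \eqref{univXA}, the morphisms $(Xg) \circ t^V_X$ and $t^A_X \circ (gX)$ correspond to $(\partial_0g^*e)_{X,-}$ and $(\partial_1g^*e)_{X,-}$. Hence $g$ is central if and only if $g^*e$ is a $0$-cocycle, that is, a $\cC$-module natural transformation $V \rhd - \Rightarrow \mathrm{Id}_\cM$. So $A$ represents the functor sending $V \in \ZC$ to the space of these transformations. This is the definition of $\AM$ in \cite[Def.\,3.7]{FGSW}, and it is also Davydov's definition of the center of a module category \cite[\S 6]{Dav}.

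\end{document}
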